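\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{assume}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lip}{\mathrm{Lip}}

\title{Entropy and curvature: a telescoping proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Caputo, M\"unch and Salez states that a Markov chain on a finite metric space contracts relative entropy at least as much as it contracts the Wasserstein distance, provided that its adjoint has non-negative sectional curvature. We give a short proof of the full statement. Any fully supported law is joined to equilibrium by an explicit sequence of laws, along which the inequality is checked one step at a time and then summed. The only facts about relative entropy that we use are its non-negativity and its continuity. The proof involves no extremizers, no differentiation, no spectral theory and no perturbation of the chain. It also yields an exact formula for the entropy deficit, and it extends to separable metric spaces without any moment or smoothing assumption.
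\end{abstract}

\section{Introduction}

\paragraph{Geometric contraction.}
Let $(\cX,\dist)$ be a finite metric space with at least two points, and let $P$ be an irreducible transition matrix on it. The Wasserstein distance $W(\mu,\nu)$ between two laws $\mu,\nu\in\cP(\cX)$ is the least value of $\EE[\dist(X,Y)]$ over all couplings $(X,Y)$ of $\mu$ and $\nu$. Ollivier's \emph{curvature} \cite{Oll} is the best constant $\kappa\le 1$ in the inequality
\begin{equation}\label{GI}
\forall\mu,\nu\in\cP(\cX),\qquad W(\mu P,\nu P)\ \le\ (1-\kappa)\,W(\mu,\nu).
\end{equation}

\paragraph{Entropic contraction.}
Write $H(\mu\,|\,\nu):=\sum_x\mu(x)\log(\mu(x)/\nu(x))$ for the relative entropy, and $\pi$ for the invariant law of $P$, which has full support. The entropic analogue of \eqref{GI} reads
\begin{equation}\label{EI}
\forall\mu\in\cP(\cX),\qquad H(\mu P\,|\,\pi)\ \le\ (1-\kappa)\,H(\mu\,|\,\pi).
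\end{equation}

\paragraph{Main result.}
The link between these two properties goes through the adjoint transition matrix $P^\star(x,y):=\pi(y)P(y,x)/\pi(x)$.

\begin{assume}[Non-negative sectional curvature]\label{as:sec}
Any two rows $P^\star(x,\cdot)$ and $P^\star(y,\cdot)$ admit a coupling $(X^\star,Y^\star)$ under which $\dist(X^\star,Y^\star)\le\dist(x,y)$ with probability one.
\end{assume}

\begin{theorem}[Caputo, M\"unch and Salez {\cite[Theorem 1]{CMS}}]\label{th:main}
If Assumption \ref{as:sec} and \eqref{GI} hold, then so does \eqref{EI}, with the same value of $\kappa$.
\end{theorem}

Our contribution is a simpler proof of this theorem, given in full in Section \ref{sec:proof}. As in \cite{CMS}, the metric is arbitrary and $P$ need not be reversible.

\paragraph{Relation to previous works.}
The prediction that Ollivier's curvature controls the decay of entropy is known as the Peres-Tetali conjecture. M\"unch \cite{Mun} showed that it fails in general. He also proved a continuous-time version under non-negative sectional curvature, for reversible chains and the combinatorial distance. Theorem \ref{th:main} was then obtained in \cite{CMS}. Caputo and Salez \cite{CS} extended it to families of kernels on general spaces, by what they describe as a refinement of the same method. See also \cite[Section 4.2]{Sal25} for an account of the conjecture.

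The proof in \cite{CMS} studies the supremum of the ratio $H(\mu P\,|\,\pi)/H(\mu\,|\,\pi)$. In addition to an elementary Lipschitz estimate, it has three parts.
\begin{enumerate}
\item If the supremum is attained, an Euler-Lagrange equation is derived, with a separate discussion of the points where the maximizer vanishes.
\item If it is approached as $\mu\to\pi$, the ratio is controlled through a second-order expansion, the diagonalization of $PP^\star$, and a curvature bound on its second eigenvalue.
\item To make the maximizer positive, $P$ is replaced by a matrix with positive entries, for which both curvature hypotheses are verified again.
\end{enumerate}
We keep the Lipschitz estimate (Lemma \ref{lm:lip}) and dispense with all three parts. They are replaced by a single chain of inequalities, \eqref{eq:chain} below, summed along an explicit sequence. Since no ratio is formed, the point $\mu=\pi$ is not singular. Since the sequence consists of fully supported laws, the zeros of $P$ are harmless.

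\paragraph{Origin of the ingredients.}
Lemma \ref{lm:lip} combines the two parts of \cite[Lemma 1]{CMS}, which go back to \cite{Oll} and \cite[Theorem 4.3]{Mun}; we include its proof. Working with the difference $\theta H(\mu\,|\,\pi)-H(\mu P\,|\,\pi)$ instead of the ratio is common in information theory, see e.g.\ \cite{AGKN}. Our sequence is the Blahut-Arimoto type iteration \cite{Ari,Bla} for this difference, and Lemma \ref{lm:step} is an instance of the monotonicity of the concave-convex procedure \cite{YR}. The two inequalities in its proof also underlie the duality between entropy contraction and Brascamp-Lieb inequalities \cite{CC}. In particular, the exponent in \eqref{eq:update} serves as a test function in \cite[Theorem 1]{CS} and \cite{Sal26}, and the Euler-Lagrange equation of \cite{CMS} is a fixed-point equation for this update. Finally, the pairing of a non-linear iteration with a projective contraction is familiar from the power method for matrix norms \cite{Boy,GHT}. What we believe to be new is the observation that curvature drives this iteration to $\pi$, and that nothing more is needed for Theorem \ref{th:main}.

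\section{Proof of the main result}\label{sec:proof}

For a function $u\colon\cX\to\dR$ and a signed measure $\mu$, we set
\[
\mu[u]:=\sum_{x}\mu(x)u(x),\qquad \lip(u):=\sup_{x\ne y}\frac{|u(x)-u(y)|}{\dist(x,y)}.
\]
Densities are taken with respect to $\pi$. If $\mu$ has density $f$, then $\mu P$ has density $P^\star f$, which is positive whenever $f$ is. The curvature hypotheses enter only through the first lemma.

\begin{lemma}[Lipschitz contraction]\label{lm:lip}
Under the hypotheses of Theorem \ref{th:main}, every $f\colon\cX\to(0,\infty)$ satisfies
\[
\lip(P\log P^\star f)\ \le\ (1-\kappa)\,\lip(\log f).
\]
\end{lemma}

\begin{proof}
Set $L:=\lip(\log f)$ and $v:=\log P^\star f$. For any $x,y\in\cX$, the coupling of Assumption \ref{as:sec} satisfies $f(X^\star)\le e^{L\dist(x,y)}f(Y^\star)$. Averaging gives $v(x)\le v(y)+L\dist(x,y)$, so $\lip(v)\le L$. Next, let $(X,Y)$ be an optimal coupling of $P(x,\cdot)$ and $P(y,\cdot)$. By \eqref{GI} applied to $\delta_x$ and $\delta_y$,
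\[
Pv(x)-Pv(y)\ =\ \EE[v(X)-v(Y)]\ \le\ L\,\EE[\dist(X,Y)]\ \le\ (1-\kappa)L\,\dist(x,y).\qedhere
\]
\end{proof}

The second lemma does not involve the metric. It moves $\mu$ to a new law $\nu$ in such a way that the \emph{increments} of entropy obey the desired inequality.

\begin{lemma}[One step]\label{lm:step}
Let $\theta>0$, and let $\mu\in\cP(\cX)$ have a positive density $f$. Let $\nu\in\cP(\cX)$ be the law with density
\begin{equation}\label{eq:update}
g\ :=\ \frac1Z\exp\left(\frac1\theta\,P\log P^\star f\right),
\end{equation}
where $Z$ is the normalizing constant. Then
\[
H(\mu P\,|\,\pi)-H(\nu P\,|\,\pi)\ \le\ \theta\big(H(\mu\,|\,\pi)-H(\nu\,|\,\pi)\big).
\]
\end{lemma}

\begin{proof}
Relative entropy is non-negative, so any two fully supported laws $\alpha,\beta$ satisfy
\begin{equation}\label{eq:gibbs}
\alpha\left[\log\frac{\beta}{\pi}\right]\ =\ H(\alpha\,|\,\pi)-H(\alpha\,|\,\beta)\ \le\ H(\alpha\,|\,\pi),
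\end{equation}
with equality when $\alpha=\beta$. Using this first with $\beta=\mu P$ and then with $\beta=\nu$, we get
\begin{equation}\label{eq:chain}
\begin{aligned}
H(\mu P\,|\,\pi)-H(\nu P\,|\,\pi)
&\ \le\ (\mu P-\nu P)[\log P^\star f]\\
&\ =\ \theta\,(\mu-\nu)[\log g]\\
&\ \le\ \theta\big(H(\mu\,|\,\pi)-H(\nu\,|\,\pi)\big).
\end{aligned}
\end{equation}
The equality holds because $P\log P^\star f$ and $\theta\log g$ differ by a constant, while $\mu-\nu$ has total mass zero.
\end{proof}

It remains to repeat this step.

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $\theta>1-\kappa$ and a fully supported law $\mu$. Starting from $\mu_0:=\mu$, iterate \eqref{eq:update} to obtain laws $\mu_n$ with positive densities $f_n$. Summing Lemma \ref{lm:step} over the first $n$ steps gives
\begin{equation}\label{eq:sum}
H(\mu P\,|\,\pi)-H(\mu_nP\,|\,\pi)\ \le\ \theta\big(H(\mu\,|\,\pi)-H(\mu_n\,|\,\pi)\big).
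\end{equation}
Meanwhile, Lemma \ref{lm:lip} gives
\[
\lip(\log f_n)\ \le\ \left(\frac{1-\kappa}{\theta}\right)^n\lip(\log f_0)\ \xrightarrow[n\to\infty]{}\ 0.
\]
Thus $\max f_n/\min f_n\to1$. As $\pi[f_n]=1$, it follows that $\mu_n\to\pi$, and hence $\mu_nP\to\pi$. Since $H(\cdot\,|\,\pi)$ is continuous on $\cP(\cX)$, the limit of \eqref{eq:sum} is
\[
H(\mu P\,|\,\pi)\ \le\ \theta\,H(\mu\,|\,\pi).
\]
By continuity again, this extends to every $\mu\in\cP(\cX)$ and to $\theta=1-\kappa$.
\end{proof}

\section{Applications}

Many concrete chains covered by Theorem \ref{th:main} can be found in \cite[Section 3]{CMS}. Here we record two by-products of the proof itself. Neither is needed for the main result.

\subsection{A formula for the deficit}

The only quantities discarded in \eqref{eq:chain} are two relative entropies. Keeping them turns the estimate into an identity.

\begin{corollary}
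Under the hypotheses of Theorem \ref{th:main}, let $\theta>1-\kappa$, let $\mu$ be fully supported, and let $(\mu_n)_{n\ge0}$ be the sequence constructed above. Then
\[
\theta H(\mu\,|\,\pi)-H(\mu P\,|\,\pi)\ =\ \sum_{n=0}^\infty\Big(\theta H(\mu_n\,|\,\mu_{n+1})+H(\mu_{n+1}P\,|\,\mu_nP)\Big).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:gibbs}, the gaps in the two inequalities of \eqref{eq:chain} are $H(\nu P\,|\,\mu P)$ and $\theta H(\mu\,|\,\nu)$. Sum these along the sequence and use $\mu_n\to\pi$.
\end{proof}

\subsection{Several kernels on a general space}

Now let $(\cX,\dist)$ be any separable metric space, with a Borel probability measure $\pi$, and define $W$ as an infimum over couplings. For $1\le i\le m$, let $P_i$ and $P_i^\star$ be Markov kernels with
\[
\pi(dx)P_i(x,dy)\ =\ \pi(dy)P_i^\star(y,dx).
\]
The following is a variant of \cite[Theorem 2]{CS}. That theorem allows more general $\sigma$-fields and exceptional null sets. On the other hand, it assumes that $\pi$ has a finite second moment and that each $P_i$ maps bounded functions to Lipschitz ones. Truncating the update \eqref{eq:update} lets us do without these two conditions.

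\begin{theorem}
Let $w_i,\ell_i>0$ and $\kappa\le1$. Suppose that for all $x,y\in\cX$:
\begin{enumerate}
\item[(i)] for each $i$, some coupling $(X^\star,Y^\star)$ of $P_i^\star(x,\cdot)$ and $P_i^\star(y,\cdot)$ satisfies $\dist(X^\star,Y^\star)\le\ell_i\dist(x,y)$ almost surely;
\item[(ii)] $\sum_iw_i\ell_i\,W\big(P_i(x,\cdot),P_i(y,\cdot)\big)\le(1-\kappa)\dist(x,y)$.
\end{enumerate}
Then every law $\mu$ with $H(\mu\,|\,\pi)<\infty$ satisfies
\begin{equation}\label{eq:general}
\sum_{i=1}^m w_i\,H(\mu P_i\,|\,\pi)\ \le\ (1-\kappa)\,H(\mu\,|\,\pi).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\theta>1-\kappa$ and $M>0$. Let $\cF_M$ be the set of probability densities whose logarithm is Lipschitz and takes values in $[-M,M]$. For $f\in\cF_M$, the function
\[
h\ :=\ \frac1\theta\sum_iw_i\,P_i\log P_i^\star f
\]
is bounded. As in Lemma \ref{lm:lip}, condition (i) gives $\lip(\log P_i^\star f)\le\ell_i\lip(\log f)$, and then (ii) gives $\lip(h)\le\frac{1-\kappa}{\theta}\lip(\log f)$.

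Let $\tau(t):=\max(-M,\min(t,M))$ and $g:=e^{\tau(h-c)}$. As $c$ runs over $\dR$, the mean $\pi[g]$ passes continuously from $e^M$ to $e^{-M}$, so we can choose $c$ such that $\pi[g]=1$. Then $g\in\cF_M$ and $\lip(\log g)\le\lip(h)$. Moreover,
\[
(f-g)(h-c-\log g)\ \le\ 0
\]
everywhere. Indeed, the second factor can be positive only where $g=e^M\ge f$, and negative only where $g=e^{-M}\le f$. Writing $\mu=f\pi$ and $\nu=g\pi$, we deduce that $(\mu-\nu)[h]\le(\mu-\nu)[\log g]$. Using \eqref{eq:gibbs} as before,
\[
\sum_iw_i\big(H(\mu P_i\,|\,\pi)-H(\nu P_i\,|\,\pi)\big)\ \le\ \theta\,(\mu-\nu)[h]\ \le\ \theta\big(H(\mu\,|\,\pi)-H(\nu\,|\,\pi)\big).
\]

Iterating $f\mapsto g$ produces densities $f_n\in\cF_M$ with $\lip(\log f_n)\to0$. For all $x,y$, the ratio $f_n(y)/f_n(x)$ is at most $e^{2M}$ and tends to $1$. Integrating against $\pi(dy)$ shows that $f_n(x)\to1$. Hence $f_n$ and $P_i^\star f_n$ tend to $1$ pointwise and boundedly, so the corresponding entropies tend to $0$. Summing the last display along the sequence and letting $\theta\downarrow1-\kappa$ proves \eqref{eq:general} for all densities in $\cF:=\bigcup_M\cF_M$.

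Finally, let $f$ be any density with finite entropy. Truncate $\log f$ to $[-M,M]$, approximate the result almost everywhere by Lipschitz functions with values in $[-M,M]$, then exponentiate and normalize. This is possible because bounded Lipschitz functions are dense in $L^1(\pi)$. Letting $M\to\infty$, dominated convergence provides $\varphi_k\in\cF$ with $\varphi_k\to f$ in $L^1(\pi)$ and $\pi[\varphi_k\log\varphi_k]\to\pi[f\log f]$. For each $i$, we then have $P_i^\star\varphi_k\to P_i^\star f$ in $L^1(\pi)$, hence almost everywhere along a subsequence. Since $t\log t$ is bounded below, Fatou's lemma transfers \eqref{eq:general} from $\varphi_k$ to $f$.
\end{proof}

\end{document}
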